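# Sharp spectral multiplier theorems on manifolds with ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouclet proved that smooth symbols of negative order of the Laplacian on a manifold with ends are bounded on natural weighted $L^p$ spaces, $1<p<\infty$. On the same class of manifolds we prove a Mikhlin–Hörmander theorem with the optimal smoothness thresholds: $n/2$ for weak type $(1,1)$ and $n|1/p-1/2|$ for $L^p$. We also prove boundedness on $L^1$ and $L^\infty$ with more than $(n+1)/2$ derivatives. This larger threshold is optimal for the class in every dimension.

## 1. Introduction

### Setting

Let $(M,g)$ be a manifold of dimension $n=d+1\ge2$ which is *almost asymptotic* in the sense of [1, Definition 1.1]. Thus there is a smooth function $r$ such that $\{r\le0\}$ is compact and $\{r>0\}\simeq(0,\infty)\times S$, with $S$ closed. In local coordinates $\theta$ on $S$,
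$$g=\sum_{j,k=0}^dG_{jk}(r,\theta)\,e^je^k,\qquad e^0=dr,\quad e^j=w(r)^{-1}d\theta_j .$$
The matrix $(G_{jk})$ is uniformly positive definite and bounded with all its derivatives, locally uniformly in $\theta$. The function $w$ satisfies $0<w\lesssim1$ and $|w^{(k)}|\lesssim_k w$. Conical, cylindrical and hyperbolic ends are included. No symmetry, monotonicity of $w$ or nontrapping condition is assumed. Put
$$d\mu=w^{d}\,d\mathrm{vol}_g,\qquad P=-w^{-d/2}\Delta_g\,w^{d/2},\qquad L^p=L^p(M,\mu).$$
Then $P\ge0$ is self-adjoint on $L^2$. A bound for $F(P)$ on $L^p$ is the same as a bound for $w^{d(1/p-1/2)}F(-\Delta_g)w^{-d(1/p-1/2)}$ on $L^p(d\mathrm{vol}_g)$.

A weight $W=W(r)>0$ is *temperate of order $\kappa\ge0$* if $W(r')\lesssim W(r)(1+|r-r'|)^\kappa$.

### Previous results

Bouclet [1, Theorem 1.7 and Corollary 1.8] proved that $W^{-1}F(h^2P)W$ is bounded on $L^p$, uniformly in $0<h\le1$, when $1<p<\infty$, $W$ is temperate and $F$ is a smooth symbol of negative order. He proved the same for the remainders of his pseudodifferential expansion of $F(h^2P)$. In [2] he obtained Littlewood–Paley inequalities for $1<p<\infty$. These are the best results I know for this class and these spaces.

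More is known under additional hypotheses.

* On unweighted spaces with exponential volume growth there are multiplier theorems for holomorphic multipliers [17, 18].
* Finite smoothness suffices on doubling spaces with Gaussian heat bounds [11], on asymptotically conic manifolds [12], and on some connected sums of polynomial growth [5, 6]. For example, [5] uses a Mikhlin condition of integer order greater than $(n+3)/2$. On nontrapping asymptotically hyperbolic manifolds, [7] gives bounds on $L^p+L^2$.
* The model case of exponential growth is the distinguished Laplacian of the $n$-dimensional $ax+b$ group [9]. Hebisch and Steger [13] proved weak type $(1,1)$ there under a Hörmander condition of order $s>\max(n,3)/2$. See [15, 16] for other solvable groups and [19] for the wave equation.

The theorems of [13, 15, 16] use the group structure. They measure smoothness in $L^2$-Sobolev norms and, like [5], allow a singularity at zero energy. I do not treat these two refinements.

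### New results

Fix $\psi_0\in C_c^\infty(-1,1)$ equal to $1$ on $[0,1/2]$, and let $\psi(x)=1_{x>0}(\psi_0(x)-\psi_0(4x))$. Put $F_0=\psi_0F$ and $F_j=\psi\,F(4^j\cdot)$ for $j\ge1$, so that $F(x)=\sum_jF_j(4^{-j}x)$ for $x\ge0$. With $C^s$ the Hölder space, define
$$\|F\|_{s,\infty}=\sup_j\|F_j\|_{C^s},\qquad \|F\|_{s,1}=\sum_j\|F_j\|_{C^s}.$$
The first norm is finite for symbols of order zero, and the second for symbols of negative order.

**Theorem 1.** *Let $M$ be almost asymptotic and let $W$ be temperate of order $\kappa$. The following hold uniformly in $0<h\le1$.*

*(a) If $s>n/2+\kappa$, then $\|W^{-1}F(h^2P)W\|_{L^1\to L^{1,\infty}}\lesssim\|F\|_{s,\infty}$.*

*(b) If $1<p<\infty$ and $s>n|1/p-1/2|+\kappa$, then $\|W^{-1}F(h^2P)W\|_{p\to p}\lesssim\|F\|_{s,\infty}$.*

*(c) If $1\le p\le\infty$ and $s>(n+1)/2+\kappa$, then $\|W^{-1}F(h^2P)W\|_{p\to p}\lesssim\|F\|_{s,1}$. If $w$ is itself temperate, $s>n/2+\kappa$ suffices.*

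For $W=1$, the thresholds in (a) and (b) cannot be lowered on any $M$. Indeed, letting $h\to0$ transplants the bounds to $\mathbb R^n$ [14]. There the multiplier $\psi(x)e^{itx}$ has $L^p$ norm $\gtrsim t^{n|1/p-1/2|}$ and $C^s$ norm $\approx t^s$. This proves the claim for (b), and interpolation gives it for (a).

On $\mathbb R^n$ the $L^1$ threshold is also $n/2$. In the present class the extra half derivative is necessary.

**Theorem 2.** *For every $n\ge2$ there are an almost asymptotic $n$-manifold and a compactly supported $F\in\bigcap_{s<(n+1)/2}C^s$ such that $F(P)$ is unbounded on $L^1$.*

By Theorem 1, this $F(P)$ is nevertheless of weak type $(1,1)$ and bounded on $L^p$ for all $1<p<\infty$. I make no claim when $s$ equals a threshold.

**Corollary 3.** *Bouclet's remainder estimate [1, Theorem 1.7] also holds for $p=1$ and $p=\infty$.*

*Proof.* Apply (c) to $F(x)=(x-z/\langle z\rangle)^{-1}$, with $h\langle z\rangle^{-1/2}$ in place of $h$. This gives
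$$\|W^{-1}(h^2P-z)^{-1}W\|_{p\to p}\lesssim|\operatorname{Im}z|^{-1}\big(\langle z\rangle/|\operatorname{Im}z|\big)^s,\qquad1\le p\le\infty .$$
The remainder of order $N\ge1$ is the Helffer–Sjöstrand integral of $(h^2P-z)^{-1}\mathcal R_N(h,z)$. By [1, Theorem 2.8], the weighted $L^p$ norm of $\mathcal R_N(h,z)$ is bounded by a power of $\langle z\rangle/|\operatorname{Im}z|$ for all $1\le p\le\infty$. So the integral converges uniformly in $h$, as in [1, §2.3]. The case $N=0$ follows from $N=1$ and [1, Lemma 2.3]. ∎

### Method

We decompose multipliers using finite propagation speed [4]. Each piece is treated as a singular integral on $S$ acting on $L^2(dr)$-valued functions. Its kernel is estimated through commutators with vector fields, in the spirit of Coifman–Meyer [8] and of the use of Beals' criterion in [1]. The $L^1$ bound requires in addition a summation over angular scales, for which we use spectral averaging in the manner of Wegner [20]. The counterexample places a resonance at each angular scale.

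## 2. Preliminaries

Logarithms are to base $2$. Unlabelled norms are Hilbert space norms or the corresponding operator norms. Constants do not depend on $h$, on the parameter $\tau$ below, or on base points.

Let $\mathrm{Diff}^m$ consist of the differential operators of order at most $m$ which, in charts at infinity, are combinations of the $(w\partial_\theta)^\alpha\partial_r^i$ with coefficients bounded together with all derivatives.

Near $(r_0,\theta_0)$, the coordinates $(r-r_0,(\theta-\theta_0)/w(r_0))$ make $g$ uniformly smooth and uniformly equivalent to the Euclidean metric. The manifold is complete, $r$ is Lipschitz, and
$$\mu\{|r-r_0|\le T\}\lesssim T\quad(T\ge1),\qquad\mu(B(y,T))\approx w(r(y))^dT^n\quad(T\le1).\tag{1}$$
Local elliptic regularity in these coordinates gives (see also [1, Propositions 2.10 and 2.11])
$$\|h^mA(1+h^2P)^{-k}\|\lesssim1\qquad(A\in\mathrm{Diff}^m,\ m\le2k),\tag{2}$$
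$$\|w^{d/2}(1+h^2P)^{-k}\|_{2\to\infty}\lesssim h^{-n/2}\qquad(k>n/4).\tag{3}$$

For $\tau\in\{2,4,8,\dots\}$, a *$\tau$-block* is a real smooth function $F$, vanishing on $(-\infty,-1]$, such that:

* $|F^{(j)}|\le C_j\tau^j$ everywhere, and $|F^{(j)}(x)|\le C_{j,N}(\tau x)^{-N}$ for $x\ge2$, for all $j,N$;
* the Fourier transform of $\lambda\mapsto F(\lambda^2)$ is supported in $[-\tau,\tau]$.

**Lemma 4.** *Let $F$ be real and supported in $[-1,1]$, with $\|F\|_{C^s}\le1$ and $s>0$. Then $F=\sum_\tau\tau^{-s}F_\tau$ on $[0,\infty)$, where the $F_\tau$ are $\tau$-blocks with uniform constants.*

*Proof.* The even function $m(\lambda)=F(\lambda^2-2)$ is supported in $|\lambda|\le\sqrt3$. Take its Littlewood–Paley decomposition $m=\sum m_\tau$, with $m_\tau$ real and even and $\operatorname{supp}\widehat m_\tau\subset[-\tau,\tau]$. Then $|m_\tau^{(j)}|\lesssim\tau^{j-s}$, and $|m_\tau^{(j)}(\lambda)|\lesssim|\tau\lambda|^{-N}$ for $|\lambda|\ge2$.

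Let $F_\tau(x)$ be $\tau^sm_\tau(\sqrt{x+2})$ times a fixed cutoff equal to $0$ for $x\le-1$ and to $1$ for $x\ge0$. The function $m_\tau(\sqrt{\lambda^2+2})$ is Schwartz on $\mathbb R$ and entire of exponential type at most $\tau$. The Paley–Wiener theorem gives the support condition. ∎

Suppose $|F^{(j)}(x)|\lesssim\tau^j\langle x\rangle^{-N}$ for all $j,N$. This covers blocks and, with $\tau=1$, bounded sets of Schwartz functions. Let $\tilde F(E+iv)$ be $\sum_{j\le N}F^{(j)}(E)(iv)^j/j!$, cut off smoothly to $|v|\le1/\tau$. The Helffer–Sjöstrand formula [10] reads
$$F(H)=\frac1\pi\iint\bar\partial\tilde F(z)(H-z)^{-1}\,dE\,dv,\qquad|\bar\partial\tilde F(z)|\lesssim\tau|\tau v|^N\langle E\rangle^{-N}1_{|v|\le1/\tau},\tag{4}$$
where $z=E+iv$ and $N$ is as large as we wish.

**Lemma 5.** *Let $H\ge0$ be self-adjoint and $\mathsf R(z)=(1+H)(H-z)^{-1}$. For bounded operators $C_1,\dots,C_l$, with $l\ge1$ and $N\ge l+3$,*
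$$\Big\|\iint\bar\partial\tilde F\;\mathsf RC_1\mathsf R\cdots C_l\mathsf R\;dE\,dv\Big\|\lesssim\tau^l\prod_i\|C_i\|.$$

*Proof.* For $0<|v|\le1$, the spectral theorem gives $\|\mathsf R(z)\|\lesssim\langle E\rangle/|v|$ and
$$\int\langle E\rangle^{-4}\|\mathsf R(E+iv)f\|^2dE\lesssim|v|^{-1}\|f\|^2.\tag{5}$$
Pair the integral with two unit vectors. Use the norm bound on the $l-1$ inner factors $\mathsf R$, and Cauchy–Schwarz with (5) on the two outer ones. What remains is $\int_{|v|\le1/\tau}\tau|\tau v|^N|v|^{-l}dv\lesssim\tau^l$. ∎

For a $\tau$-block $F$ we write
$$H=h^2P,\qquad B=F(H),\qquad T=h\tau,\qquad Bf(y)=\int K_yf\,d\mu .$$
The kernel is real and symmetric. By finite propagation speed, $K_y$ is supported within distance $T$ of $y$. By (2) and (3),
$$\|K_y\|_2+h\|\nabla_yK_y\|_2\lesssim h^{-n/2}w(r(y))^{-d/2}.\tag{6}$$
Together with (1), this gives
$$\|K_y\|_1+h\|\nabla_yK_y\|_1\lesssim\tau^{n/2}\qquad\text{if }T\le1.\tag{7}$$

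## 3. Angular regularity

Call a real smooth vector field on $M$ *admissible* if, for large $r$, it is an $r$-independent vector field on $S$. Write $\mathrm{ad}_ZB=[Z,B]$.

**Lemma 6.** *For admissible $Z_1,\dots,Z_m$, we have $\|(1+H)\,\mathrm{ad}_{Z_1}\cdots\mathrm{ad}_{Z_m}B\|\lesssim\tau^m$.*

*Proof.* The case $m=0$ is clear. Let $U_t=e^{t_1Z_1}\cdots e^{t_mZ_m}$. Near infinity this is composition with a diffeomorphism of $S$, so $P_t=U_tPU_t^{-1}$ is a smooth family in $\mathrm{Diff}^2$. Since $C_c^\infty$ is a core for $P$, (2) shows that $U_t$ preserves $D(P)$ and that $P_t:D(P)\to L^2$ is smooth in $t$.

Put $R=(H-z)^{-1}$, and differentiate $U_tRU_t^{-1}=(h^2P_t-z)^{-1}$ once in each $t_i$ at $0$. This expresses $\mathrm{ad}_{Z_1}\cdots\mathrm{ad}_{Z_m}R$ as a finite sum of products $Rh^2A_1R\cdots h^2A_lR$, with $1\le l\le m$ and $A_i\in\mathrm{Diff}^2$. Apply Lemma 5 with $C_i=h^2A_i(1+H)^{-1}$. ∎

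Choose finitely many charts of $S$, each with image containing $\{|\theta|\le10\}$, such that the sets $\{|\theta|<1\}$ cover $S$. Fix one of them. In it, $d\mu=a\,dr\,d\theta$ with $a\approx1$. Let $\chi$ be a product cutoff supported in $\{r>1,|\theta|<9\}$ and equal to $1$ on $\{r\ge2,|\theta|\le8\}$. Put
$$\mathcal H=L^2(\mathbb R,dr),\qquad\mathcal B=(1+h\partial_r)\chi B\chi\quad\text{on }L^2(\mathbb R^d;\mathcal H).$$
A smooth vector field on $\mathbb R^d$ commutes with $\partial_r$ and agrees near $\operatorname{supp}\chi$ with an admissible field. For such fields $Y_i$, Lemma 6, Leibniz' rule and (2) therefore give
$$\|\mathrm{ad}_{Y_1}\cdots\mathrm{ad}_{Y_m}\mathcal B\|\lesssim\tau^m.\tag{8}$$
We also use that $(1\pm h\partial_r)^{-1}$ maps $L^1(\mathbb R)\to\mathcal H$ and $\mathcal H\to L^\infty(\mathbb R)$ with norm at most $h^{-1/2}$.

**Lemma 7.** *Let $\theta_0\in\mathbb R^d$ and $\delta>0$. If $f$ is supported in $\mathcal A_\delta=\{\delta/2\le|\theta-\theta_0|\le4\delta\}$, then*
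$$\sup_{|\theta-\theta_0|\le\delta/16}\|(\partial_\theta^\alpha\mathcal B\,\partial_\theta^\beta f)(\theta)\|_{\mathcal H}\lesssim(\tau/\delta)^{d/2+|\alpha|+|\beta|}\|f\|.$$

*Proof.* Let $\mathcal C_m$ be the class of operators whose kernels are supported in $|\theta|,|\theta'|\le9$ and whose $l$-fold commutators with smooth vector fields on $\mathbb R^d$ have norm $O(\tau^{m+l})$, for all $l\ge0$. By (8), $\mathcal B\in\mathcal C_0$. We have the identities
$$\partial_k[\theta_j,C]=[\theta_j\partial_k,C]-[\partial_k,C]\theta_j,\qquad[\theta_j,C]\partial_k=[\theta_j\partial_k,C]-\theta_j[\partial_k,C].$$
They show that applying $(\theta_j-\theta_j')\partial_{\theta_k}$ or $(\theta_j-\theta'_j)\partial_{\theta'_k}$ to the kernel maps $\mathcal C_m$ into $\mathcal C_{m+1}$.

If $|\gamma|=|\alpha|+|\beta|=m$, then $(\theta-\theta')^\gamma\partial_\theta^\alpha\partial_{\theta'}^\beta$ is, by induction, a linear combination of products of at most $m$ of these operations. Hence $(\theta-\theta')^\gamma$ times the kernel of $\partial^\alpha\mathcal B\partial^\beta$ defines an operator of norm $O(\tau^m)$.

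For $(\theta,\theta')$ near $\{|\theta-\theta_0|\le\delta/8\}\times\mathcal A_\delta$ we can write
$$1=\delta^{-m}\sum_{|\gamma|=m}c_\gamma\Big(\frac{\theta-\theta_0}\delta,\frac{\theta'-\theta_0}\delta\Big)(\theta-\theta')^\gamma$$
with fixed $c_\gamma\in C_c^\infty(\mathbb R^{2d})$. By Fourier inversion, multiplying a kernel by the rescaled $c_\gamma$ increases the operator norm by a factor at most $C\|\widehat c_\gamma\|_1$. Thus
$$\|\partial^\alpha\mathcal B\partial^\beta f\|_{L^2(|\theta-\theta_0|<\delta/8;\,\mathcal H)}\lesssim(\tau/\delta)^{|\alpha|+|\beta|}\|f\|.$$
Now apply Sobolev's inequality on balls of radius $\delta/(16\tau)$. ∎

Put $O=\{r>2,|\theta|<2\}$.

**Lemma 8.** *Let $T\ge1$. If $r(y)\le4$, then $\|K_y\|_1\lesssim\tau^{n/2}$. If $y\in\{r\ge4,|\theta|\le1\}$, then $\|K_y\|_{L^1(M\setminus O)}\lesssim\tau^{n/2}$.*

*Proof.* The support of $K_y$ has measure $O(T)$. In the first case, (6) gives $\|K_y\|_1\lesssim T^{1/2}h^{-n/2}\le\tau^{n/2}$.

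In the second case, take admissible fields $Z_j$ supported in $O$ and equal to $\partial_{\theta_j}$ on $O'=\{r>3,|\theta|<3/2\}$. If $f$ vanishes on $O$, then $Z^\alpha Bf=(\mathrm{ad}_Z^\alpha B)f$. By Lemma 6 and (2), both $\partial_\theta^\alpha Bf$ and $h\partial_r\partial_\theta^\alpha Bf$ have $L^2(O')$ norm $O(\tau^{|\alpha|}\|f\|)$. Sobolev's inequality gives $|Bf(y)|\lesssim h^{-1/2}\tau^{d/2}\|f\|$. By duality and Cauchy–Schwarz,
$$\|K_y\|_{L^1(M\setminus O)}\lesssim(T/h)^{1/2}\tau^{d/2}=\tau^{n/2}.\qquad∎$$

## 4. Proof of Theorem 1(a) and (b)

**Proposition 9.** *If $T\ge1$, then $\|B\|_{L^1\to L^{1,\infty}}\lesssim\tau^{n/2}\log\tau$.*

*Proof.* By Lemma 8 and the symmetry of the kernel, it suffices to treat $\chi B\chi$ in each chart. Taking adjoints with respect to $dr\,d\theta$, we have
$$\chi B\chi=a^{-1}\mathcal B^*(1-h\partial_r)^{-1}a .$$

Let $u\in L^2(\mathbb R^d;\mathcal H)$ have mean zero and be supported in $|\theta-\theta_0|\le\ell$. For $\delta\ge16\ell$, Lemma 7 with $|\alpha|\le1$ and $\beta=0$ gives, by duality,
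$$\|\mathcal B^*u\|_{L^2(\mathcal A_\delta;\mathcal H)}\lesssim(\tau/\delta)^{d/2}\min(1,\tau\ell/\delta)\,\|u\|_{L^1(\mathcal H)}.$$
Apply Cauchy–Schwarz and sum over dyadic $\delta$:
$$\int_{|\theta-\theta_0|>16\ell}\|\mathcal B^*u\|_{\mathcal H}\,d\theta\lesssim\tau^{d/2}\log\tau\,\|u\|_{L^1(\mathcal H)}.$$
Also $\|\mathcal B^*\|\lesssim1$. The Calderón–Zygmund decomposition of $\mathcal H$-valued functions [3] now shows that $\mathcal B^*:L^1(\mathcal H)\to L^{1,\infty}(\mathcal H)$ has norm $O(\tau^{d/2}\log\tau)$. Hence $N(\theta)=\|(\chi B\chi f)(\cdot,\theta)\|_{\mathcal H}$ satisfies
$$\|N\|_{1,\infty}\lesssim h^{-1/2}\tau^{d/2}\log\tau\,\|f\|_1 .$$

Suppose $f$ is supported where $r$ lies in an interval of length $T$. Then $\chi B\chi f$ is supported where $r$ lies in a concentric interval of length $CT$. By Chebyshev's inequality in $r$,
$$\mu\{|\chi B\chi f|>\lambda\}\lesssim\int\min(T,N^2/\lambda^2)\,d\theta=\int_0^T|\{N>\lambda\sqrt t\}|\,dt\le\frac{2T^{1/2}\|N\|_{1,\infty}}\lambda .$$
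Since $T/h=\tau$, this is the required bound. A general $f$ is a sum of such pieces, and their images have bounded overlap. ∎

Let $F$ be real with $\|F\|_{s,\infty}\le1$. Apply Lemma 4 to $F_0$. For $j\ge1$, apply it to $F_j(x)/x$ and multiply by $x$. We obtain $\tau$-blocks $F_{j,\tau}$, with $|F_{j,\tau}(x)|\lesssim\min(x,1/x)$ for $j\ge1$ and $x\ge0$, such that
$$F(h^2P)=\sum_\tau\tau^{-s}\Sigma_\tau,\qquad\Sigma_\tau=\sum_{j\ge0}F_{j,\tau}(h_j^2P),\qquad h_j=2^{-j}h.\tag{9}$$
The series for $\Sigma_\tau$ converges strongly, and all its subsums have $L^2$ norm $O(1)$. We claim that
$$\|\Sigma_\tau\|_{L^1\to L^{1,\infty}}\lesssim\tau^{n/2}\log^3\tau.\tag{10}$$

At most $\log\tau$ indices satisfy $h_j\tau>1$. By Proposition 9, their sum obeys (10).

Let $L_y$ be the kernel of any finite sum of the remaining terms, and let $\ell=\operatorname{dist}(y,y')$. By (7) and finite propagation speed,
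$$\int_{\operatorname{dist}(\cdot,y)\ge2\ell}|L_y-L_{y'}|\,d\mu\lesssim\tau^{n/2}\sum_{h_j\tau\ge\ell}\min(1,\ell/h_j)\lesssim\tau^{n/2}\log\tau .$$
This kernel is supported within distance $1$ of the diagonal, and $\mu$ is uniformly locally doubling by (1). Cover $M$ by unit balls whose fixed dilates have bounded overlap, and use the Calderón–Zygmund decomposition on each ball, as in [17, §3]. This gives the weak bound $O(\tau^{n/2}\log\tau)$ and proves (10).

Interpolation and duality give $\|\Sigma_\tau\|_{p\to p}\lesssim\tau^{n|1/p-1/2|}\log^3\tau$ for $1<p<\infty$.

The operator $\Sigma_\tau$ moves supports by $O(\tau)$ in $r$. On an interval of length $O(\tau)$ we have $\sup W/\inf W\lesssim\tau^\kappa$. Splitting into such intervals shows that conjugation by $W$ costs a factor $O(\tau^\kappa)$ in each of these bounds.

Summing (9) proves (b). For (a), sum using
$$\mu\Big\{\Big|\sum_\tau u_\tau\Big|>\lambda\Big\}\le\sum_\tau\mu\{|u_\tau|>c_\epsilon\tau^{-\epsilon}\lambda\},\qquad0<\epsilon<s-\tfrac n2-\kappa .\qquad∎$$

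## 5. Proof of Theorem 1(c)

**Proposition 10.** *Let $F$ be a $\tau$-block and let $T\ge1$. For every $\epsilon>0$,*
$$\sup_y\|K_y\|_1\lesssim_\epsilon\tau^{n/2+\epsilon}\,T^{1/2}.$$
*If $w$ is temperate, the right side can be replaced by $\tau^{n/2}\log\tau$.*

This implies Theorem 1(c). Indeed $T\le\tau$, so Proposition 10, (7) and Schur's test give $\|W^{-1}BW\|_{p\to p}\lesssim\tau^{(n+1)/2+\kappa+\epsilon}$ for all $h$ and $p$. If $w$ is temperate, the exponent is $n/2+\kappa+\epsilon$. Apply Lemma 4 to each $F_j$ and sum.

For the rest of this section $T\ge1$, so that $h^{-1}\le\tau$.

### 5.1. Angular scales

By Lemma 8 we may take $y=(r_0,\theta_0)$ with $r_0\ge4$ and $|\theta_0|\le1$, and integrate only over $O$. Translate the coordinates so that $\theta_0=0$. Put
$$w_0=w(r_0),\qquad\delta_k=2^kw_0\quad(k\ge0),\qquad\Omega_\delta=\{r>2,\ \delta\le|\theta|<2\delta\}.$$
By (6), the region $|\theta|<w_0$ contributes at most $C(Tw_0^d)^{1/2}h^{-n/2}w_0^{-d/2}\lesssim\tau^{n/2}$.

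The rest of $O$ is covered by the $\Omega_{\delta_k}$ with $\delta_k\le3$. Lemma 7 and duality give $\|K_y\|_{L^2(\Omega_\delta)}\lesssim h^{-1/2}(\tau/\delta)^{d/2}$. Therefore
$$\|K_y\|_{L^1(\Omega_\delta)}\lesssim(T\delta^d)^{1/2}h^{-1/2}(\tau/\delta)^{d/2}=\tau^{n/2}\qquad(\delta\le3).\tag{11}$$

Unit speed curves in the chart satisfy $|\dot r|\lesssim1$ and $|\dot\theta|\lesssim w$, and $w\approx1$ near $r=1$. So $K_y$ vanishes on $\Omega_{\delta_k}$ unless $\delta_k\lesssim T\sup_{|r-r_0|\le CT}w$. If $w$ is temperate, this leaves $O(\log\tau)$ values of $k$, which proves that case.

In general there are $O(T)$ values of $k$, and we must gain a factor $T^{1/2}$ in the sum.

### 5.2. Freezing the coefficients

In the chart, with adjoints taken for Lebesgue measure,
$$P=a^{-1}\sum_{j,k=0}^dX_j^*\,aG^{jk}X_k,\qquad X_0=\partial_r+\frac d2\frac{w'}w,\quad X_j=w\partial_{\theta_j}.$$
Freeze $G^{jk}$ and $a$ at $\theta=0$. Modify them and $w$ for $r<1$, keeping the same bounds, so that they are constant for $r\le0$. This defines the conjugated Laplacian $P^0$ of a complete metric on $\mathbb R^{1+d}$, self-adjoint for a measure $a_0(r)\,dr\,d\theta$. It has finite propagation speed and satisfies the local estimate (3). Let $B^0=F(h^2P^0)$, and let $K^0$ be its kernel at $y$.

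Give $\mathcal H$ the equivalent norm of $L^2(a_0dr)$. The Fourier transform in $\theta$ turns $h^2P^0$ into operators $H_\eta$ on $\mathcal H$. Completing the square, their forms are
$$h^2\int\Big(G^{00}\,|X_0u+iw\,(\mathsf v\cdot\eta)u|^2+w^2Q_r(\eta)|u|^2\Big)a_0\,dr ,$$
where $\mathsf v^j=G^{0j}/G^{00}$ and $Q_r(\eta)\approx|\eta|^2$ is a quadratic form. Thus
$$\|(1+H_\eta)^{1/2}u\|\approx\|u\|+\|hu'\|+\langle\eta\rangle\|hwu\|.\tag{12}$$
It follows that $(1+H_\eta)^{-1/2}(\partial_\eta^\alpha H_\eta)(1+H_\eta)^{-1/2}$ has norm $O(\langle\eta\rangle^{-|\alpha|})$.

Let $\mathbf e$ be evaluation at $r_0$. By (12), $\|(1+H_\eta)^{-1/2}\mathbf e\|\lesssim h^{-1/2}$. The Fourier transform of $K^0$ is $\mathbf k(\eta)=F(H_\eta)\mathbf e$. Differentiating (4) and using Lemma 5, we get
$$\|\partial^\alpha\mathbf k(\eta)\|\lesssim h^{-1/2}(\tau/\langle\eta\rangle)^{|\alpha|}.\tag{13}$$
The usual kernel estimate for symbols of order zero then gives
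$$\|\nabla_\theta K^0(\cdot,\theta)\|_{\mathcal H}\lesssim\tau^C|\theta|^{-d-1}.\tag{14}$$
Here and below, exponents $C$ depend only on $n$.

**Lemma 11.** *Let $\nu=1/(12n)$. For $\delta\le1/10$,*
$$\|aK_y-a_0K^0\|_{L^2(\Omega_\delta)}\lesssim\tau^C\delta^{\nu-d/2}.$$

*Proof.* Let $f$ be smooth and compactly supported in $\Omega_\delta$, with $\|f\|=1$. We must bound $(Bf-B^0f)(y)$.

Let $f^\sharp$ be the mollification of $f$ in $\theta$ at scale $\sigma=\delta^{1+\nu}/2$. Then $f-f^\sharp=\sum_j\partial_{\theta_j}f_j$, with $f_j$ supported in $\mathcal A_\delta\cap\{r>2\}$ and $\|f_j\|\lesssim\sigma$. By Lemma 7 and (14),
$$|B(f-f^\sharp)(y)|+|B^0(f-f^\sharp)(y)|\lesssim\tau^C\sigma\delta^{-1-d/2}\le\tau^C\delta^{\nu-d/2}.$$

To treat $f^\sharp$, observe that
$$P\chi-\chi P^0=A_0w+\sum_{j=1}^dA_j\theta_j,$$
where the $A_j\in\mathrm{Diff}^2$ are supported in $\operatorname{supp}\chi$ and obey uniform bounds. This follows from Taylor's formula for $a^{-1}$ and $aG^{jk}$, because each of $[X_l,\theta_j]$, $[X_l,\chi]$ and $[X_l,w]$ is $w$ times a function bounded with all derivatives.

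Put $u=(h^2P^0-z)^{-1}f^\sharp$ and $m(z)=\langle z\rangle/|\operatorname{Im}z|$. Then
$$(H-z)\chi u=f^\sharp+h^2A_0wu+h^2\sum_jA_j\theta_ju .$$
Test this identity on the core $C_c^\infty(M)$ and apply (2) to the $A_j^*$. This gives
$$\|\chi u-(H-z)^{-1}f^\sharp\|\lesssim m(z)\big(\|wu\|+\||\theta|u\|\big).$$
By (12), both $hw(H_\eta-z)^{-1}$ and $\nabla_\eta(H_\eta-z)^{-1}$ have norm $O(m(z)^2\langle\eta\rangle^{-1})$. Plancherel's theorem yields
$$\|wu\|+\||\theta|u\|\lesssim h^{-1}m(z)^2\big(\delta+\|\langle\eta\rangle^{-1}\widehat{f^\sharp}\|\big)\lesssim h^{-1}m(z)^2\delta^{1/3}.$$
For the last step, split at $|\eta|=\delta^{-1/3}$ and use $\|\widehat{f^\sharp}(\eta)\|_{\mathcal H}\lesssim\delta^{d/2}$.

By (4), the function $v=\chi Bf^\sharp-\chi^2B^0f^\sharp$ therefore satisfies $\|v\|\lesssim\tau^C\delta^{1/3}$. We also have
$$\|\partial_r^i\partial_\theta^\alpha v\|\lesssim\tau^C\sigma^{-|\alpha|}\qquad(i\le1,\ |\alpha|\le d),$$
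by (8), (12) and the fact that $B^0$ commutes with $\partial_\theta$. Apply the inequality $\|v(\cdot,0)\|_{\mathcal H}^2\lesssim\|v\|\,\|\nabla_\theta^dv\|$ to $v$ and to $\partial_rv$. We obtain
$$|v(y)|\lesssim\|v(\cdot,0)\|^{1/2}\|\partial_rv(\cdot,0)\|^{1/2}\lesssim\tau^C\delta^{1/12}\sigma^{-d/2}\lesssim\tau^C\delta^{\nu-d/2}.\qquad∎$$

Fix a large constant $A$. Use (11) for the $O(\log\tau)$ scales with $\delta_k>\tau^{-A}$. For the other scales use Lemma 11 and Cauchy–Schwarz. Both kernels are supported in $|r-r_0|\lesssim T$, so the total error is at most a constant times $\sum_{\delta_k\le\tau^{-A}}\tau^C\delta_k^\nu\lesssim1$. Hence
$$\|K_y\|_1\lesssim\tau^{n/2}\log\tau+\|K^0\|_1.\tag{15}$$

### 5.3. Spectral averaging

The shear $\theta\mapsto\theta-\int_{r_0}^rw\mathsf v$ preserves the measure, fixes $y$ and removes $\mathsf v$ from the forms. To estimate $\|K^0\|_1$ we may therefore assume that
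$$H_\eta=H_0+U_\eta,\qquad U_\eta(r)=h^2w(r)^2Q_r(\eta).$$
Restrict these operators to $|r-r_0|<C_*T$ with Dirichlet conditions. For a large constant $C_*$ this does not change $\mathbf k(\eta)$, by finite propagation speed in one dimension. Estimate (12) and the proof of (13) remain valid.

**Lemma 12.** *Let $1\le D\le T$. Suppose $U_\eta(r)\lesssim h/D$ whenever $|r-r_0|\le D$ and $|\eta|\le\Lambda$. Then there is a function $c\ge0$ with*
$$\int_{|\eta|\le\Lambda}c(\eta)\frac{d\eta}{|\eta|^d}\lesssim\frac TD\tag{16}$$
*such that, whenever $|\eta-\eta'|\le t|\eta|$ and $t\le1/2$,*
$$\|\mathbf k(\eta)-\mathbf k(\eta')\|^2\lesssim h^{-1}t\,\big[1+\tau\log\tau\,(c(\eta)+c(\eta'))\big].\tag{17}$$

*Proof.* For $0\le j<3\tau$, let $I_j=[j/\tau,(j+1)/\tau)$ and $\Pi_j^\eta=1_{I_j}(H_\eta)$. Define
$$c(\eta)=h\sum_j\operatorname{Tr}(U_\eta\Pi_j^\eta)\,\|\Pi_j^\eta\mathbf e\|^2 .$$

*Proof of (16).* Along a ray $\eta=\rho\omega$, the eigenvalues $x_m(\rho)$ are simple, smooth and increasing. With normalized eigenfunctions $u_m$, they satisfy $\rho x_m'=2\langle U_\eta u_m,u_m\rangle$. By (12) and the min–max principle, $H_0$ has $O(T/h)=O(\tau)$ eigenvalues below $3$. Hence, for each $j$,
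$$\int_0^\infty\operatorname{Tr}(U_{\rho\omega}\Pi_j^{\rho\omega})\frac{d\rho}\rho=\frac12\sum_m\int_0^\infty1_{I_j}(x_m)\,x_m'\,d\rho\lesssim1.\tag{18}$$

Next let $v=h/D\in[1/\tau,1]$. For $E\in I_j$ put $u_E=(H_0-E-iv)^{-1}\mathbf e$. Let $\chi_D$ be a cutoff at scale $D$, equal to $1$ near $r_0$ and supported in $|r-r_0|\le D$. Then
$$\mathbf e=(H_\eta-E-iv)\chi_Du_E-[H_0,\chi_D]u_E-U_\eta\chi_Du_E .$$
Apply $\Pi_j^\eta$. For $|\eta|\le\Lambda$, each of the three resulting terms has norm $O(v\|(1+H_0)^{1/2}u_E\|)$, and this bound does not depend on $\eta$. Square, average over $E\in I_j$, sum over $j$ and use (5):
$$\sum_j\sup_{|\eta|\le\Lambda}\|\Pi_j^\eta\mathbf e\|^2\lesssim\tau v^2\int_0^3\|(1+H_0)^{1/2}u_E\|^2dE\lesssim\tau vh^{-1}=h^{-1}\frac TD .$$
Together with (18), this proves (16).

*Proof of (17).* Fix $\phi\in C_c^\infty(-2,3)$ with $0\le\phi\le1$ and $\phi=1$ on $[-1,2]$. Put $f=\phi(H_\eta)\mathbf e$ and $f'=\phi(H_{\eta'})\mathbf e$.

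The functions $\phi$ and $(1-\phi)F$ lie in a bounded set of Schwartz functions, so (13) holds for them with $\tau=1$. Hence $\|f\|,\|f'\|\lesssim h^{-1/2}$ and $\|f-f'\|\lesssim th^{-1/2}$. Likewise, $(1-\phi)F$ contributes $O(th^{-1/2})$ to $\mathbf k(\eta)-\mathbf k(\eta')$. Expanding the square, we find
$$\|\mathbf k(\eta)-\mathbf k(\eta')\|^2=\operatorname{Re}\Xi+O(th^{-1}),$$
where
$$\Xi=\langle F(H_\eta)^2f,f'\rangle+\langle f,F(H_{\eta'})^2f'\rangle-2\langle F(H_\eta)f,F(H_{\eta'})f'\rangle .$$
Let $\pi_x$ and $\pi'_{x'}$ be the eigenprojections of $H_\eta$ and $H_{\eta'}$. Then
$$\Xi=\sum_{x,x'}(F(x)-F(x'))^2\langle\pi_xf,\pi'_{x'}f'\rangle=\sum_{x,x'}\Gamma(x,x')\langle(U_\eta-U_{\eta'})\pi_xf,\pi'_{x'}f'\rangle,$$
with $\Gamma(x,x')=(F(x)-F(x'))^2/(x-x')$.

In the variables $(\tau x,\tau x')$, the function $\Gamma$ and all its derivatives are $O(\tau/\langle\tau(x-x')\rangle)$. So on $I_j\times I_l$ it has a Fourier expansion into products of unimodular functions of $x$ and of $x'$, whose coefficients have absolute sum $O(\tau/\langle j-l\rangle)$. Moreover $|U_\eta-U_{\eta'}|\lesssim t\,U_\eta^{1/2}U_{\eta'}^{1/2}$ pointwise. Therefore
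$$|\Xi|\lesssim t\tau\sum_{j,l}\frac{\|U_\eta^{1/2}\Pi_j^\eta\|\,\|\Pi_j^\eta\mathbf e\|\;\|U_{\eta'}^{1/2}\Pi_l^{\eta'}\|\,\|\Pi_l^{\eta'}\mathbf e\|}{\langle j-l\rangle}.$$
Since $\|U^{1/2}\Pi\|^2\le\operatorname{Tr}(U\Pi)$, Schur's test gives (17). ∎

### 5.4. Summing the scales

Since $\log w$ is Lipschitz, $K^0$ is supported in $|r-r_0|\lesssim T$, $|\theta|\le2^{O(T)}w_0$. The region $|\theta|<w_0$ contributes $O(\tau^{n/2})$, as in §5.1. By Cauchy–Schwarz,
$$\|K^0\|_1\lesssim\tau^{n/2}\Big(1+\sum_{0\le k\lesssim T}\alpha_k\Big),\qquad\alpha_k=h^{1/2}(\delta_k/\tau)^{d/2}\|K^0\|_{L^2(\delta_k\le|\theta|<2\delta_k)}.\tag{19}$$

Fix $0<\epsilon<1$ and put $\Lambda_k=\tau^{1+\epsilon}/\delta_k$. Write $\mathbf k=\mathbf k_{\rm lo}+\mathbf k_{\rm hi}$, where $\mathbf k_{\rm lo}$ is $\mathbf k$ times a smooth cutoff at scale $\Lambda_k$, supported in $|\eta|\le\Lambda_k$.

By (13) and Plancherel, a dyadic piece $|\eta|\approx\rho\gtrsim\Lambda_k$ contributes $O(h^{-1/2}\rho^{d/2}(\tau/(\rho\delta_k))^N)$ to the $L^2$ norm in (19), for every $N$. So $\mathbf k_{\rm hi}$ contributes $O(\tau^{-1})$ to $\alpha_k$. Plancherel's theorem for $\mathbf k_{\rm lo}$ then gives
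$$\alpha_k\lesssim\tau^{\epsilon d/2}.\tag{20}$$

Now let $J\le k<2J$, where $A'\log\tau\le J\lesssim T$. Put $D=c_0J$. Choose $c_0$ so small that $D\le T$ and $w\lesssim2^{J/2}w_0$ on $|r-r_0|\le D$. Then choose $A'\ge\max(5,1/c_0)$, so that $D\ge1$. For $|\eta|\le2\Lambda_J$ and $|r-r_0|\le D$,
$$U_\eta(r)\lesssim h^2\tau^42^{-J}\le h/D .$$
So Lemma 12 applies with $\Lambda=2\Lambda_J$.

On the $k$-th annulus, $\sum_{l=1}^d|e^{i\theta_l/\delta_k}-1|^2\gtrsim1$. Hence, with $e_l$ the standard basis of $\mathbb R^d$,
$$\alpha_k^2\lesssim\tau^{-2}+h(\delta_k/\tau)^d\sum_l\int\|\mathbf k_{\rm lo}(\eta+e_l/\delta_k)-\mathbf k_{\rm lo}(\eta)\|^2d\eta .$$
The difference of the cutoffs contributes $O(\tau^{\epsilon d-2})$. The region $|\eta|\le2/\delta_k$ contributes $O(\tau^{-d})$. On $2/\delta_k\le|\eta|\le\Lambda_k$, use (17) with
$$t=(\delta_k|\eta|)^{-1}\le\delta_k^{-1}\Lambda_k^{d-1}|\eta|^{-d}.$$
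The result is
$$\alpha_k^2\lesssim\tau^{\epsilon d}\log\tau\,\Big(\frac1\tau+\int_{1/\delta_k\le|\eta|\le2\Lambda_k}c(\eta)\frac{d\eta}{|\eta|^d}\Big).$$
Each $\eta$ lies in $O(\log\tau)$ of these regions. By (16) and $J\lesssim T\le\tau$,
$$\sum_{J\le k<2J}\alpha_k^2\lesssim\tau^{\epsilon d}\log^2\tau\;\frac TJ,\qquad\text{so}\qquad\sum_{J\le k<2J}\alpha_k\lesssim\tau^{\epsilon d/2}\log\tau\;T^{1/2}.$$
Sum over the $O(\log\tau)$ dyadic values of $J$, and use (20) for $k\lesssim\log\tau$. With (19) and (15), this proves Proposition 10. ∎

## 6. Proof of Theorem 2

Consider the metric $dr^2+w^{-2}d\theta^2$ on $\mathbb R\times\mathbb R^d$, with $w=e^{-2\varphi/d}$. Its conjugated Laplacian is
$$-\partial_r^2-w^2\Delta_\theta+V,\qquad V=\varphi''+(\varphi')^2,$$
on $L^2(dr\,d\theta)$. We construct a family $P_b$ of such models, indexed by large integers $b$, and then place large pieces of all of them in one manifold. In this section constants are independent of $b$.

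### Step 1. The models

Fix a smooth $\varphi_*$ with $\varphi_*'=1$ on $(-\infty,-1]$, $\varphi_*=0$ on $[0,\infty)$ and $\max\varphi_*>0$. The corresponding $w_*$ satisfies $0<\min w_*<1$.

The operator $-\partial_r^2+V_*+\lambda w_*^2$ has essential spectrum $[\lambda,\infty)$. The bottom of its spectrum is asymptotic to $\lambda\min w_*^2$ as $\lambda\to\infty$. So we can fix $\lambda_0$ for which it has a positive ground state, with energy $E_0\in(1,\lambda_0)$.

Let $L=b+b'+2$, with $b'\ge b$ chosen below. Define $\varphi_b$ by requiring that $\varphi_b(0)=0$ and that $\varphi_b'$ be $L$-periodic, with:

* $\varphi_b'=\varphi_*'$ on $[-1,b]$;
* $\varphi_b'$ a translate of a fixed smooth step from $0$ to $1$ on $[b,b+1]$;
* $\varphi_b'=1$ on $[b+1,L-1]$.

Then $V_b$ is periodic. It equals $0$ on $[0,b]$ and $1$ on $[b+1,L-1]$. For real $E$ near $E_0$, the monodromy matrix of $-u''+V_bu=Eu$ over $[-1,L-1]$ is thus $O(1)$, with $E$-derivative $O(b)$.

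Increasing $b'$ by $\pi/\sqrt{E_0-1}$ changes the sign of this matrix at $E_0$. So we can choose $b'=b+O(1)$ such that its trace vanishes at $E_0$. For $|E-E_0|\le c/b$, with $c$ small, the trace lies in $[-1,1]$. All powers of the matrix are then uniformly bounded, and hence so are all transfer matrices of this equation.

With this choice, $\varphi_b=\varphi_*$ on $[-b,b]$, and
$$w_b(r+L)=w_b(r)/Q,\quad Q\approx e^{2b/d},\qquad w_b(r)\lesssim e^{-c'(r-b)}\quad(r\ge b).\tag{21}$$
We study the equation
$$-u''+(V_b+\lambda w_b^2)u=zu.\tag{22}$$

### Step 2. The solution decaying at $-\infty$

There is a fixed $r_1<0$ such that $\operatorname{Re}(V_b+\lambda w_b^2-z)\ge1$ on $(-\infty,r_1]$, for all large $b$ and all complex $(\lambda,z)$ near $(\lambda_0,E_0)$. By the Lax–Milgram lemma, (22) has a solution $u_b$ decaying at $-\infty$, with $u_b(r_1)=1$, which is holomorphic in $(\lambda,z)$. The weighted energy estimate bounds $e^{|r|/2}u_b$ uniformly in $H^1(-\infty,r_1)$. The same holds for the solution $u_*$ associated with $\varphi_*$.

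The Wronskian of $u_b$ and $u_*$ is constant on $[-b,r_1]$. Averaging it over $[-b,-b+1]$ shows that it is $O(e^{-b})$. Consequently $m_b=u_b'(0)/u_b(0)$ converges to $m_*=u_*'(0)/u_*(0)$, uniformly near $(\lambda_0,E_0)$. Put
$$q=\sqrt{\lambda-z},\qquad Y_b=\frac{q+m_b}{q-m_b}.$$
At $(\lambda_0,E_0)$ we have $m_*=-q$ and $\partial_\lambda m_*=u_*(0)^{-2}\int_{-\infty}^0w_*^2u_*^2>0$. So the limit $Y_*$ vanishes there and $\partial_\lambda Y_*>0$.

The implicit function theorem gives real functions $\lambda_b(E)$ on a fixed neighbourhood of $E_0$, with
$$Y_b(\lambda_b(E),E)=0,\qquad\lambda_b(E_0)\to\lambda_0,\qquad|\lambda_b'|\lesssim1 .$$
Define
$$T=\exp\big(2b\sqrt{\lambda_b(E_0)-E_0}\big),\qquad\text{so that }\log T\approx b\approx L .$$

From now on let $|E-E_0|\le c/b$, and take
$$z=E+i/T,\qquad\lambda=\lambda_b(E)(1+t/T)^2,$$
with $t$ in a fixed bounded real interval. Put $q_1=\sqrt{\lambda_b(E)-E}$. Then $e^{2bq_1}\approx T$ and $q=q_1+O(1/T)$.

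On $[0,b]$, $u_b$ is proportional to $Y_be^{qr}+e^{-qr}$. Its Cauchy data at $b$ are therefore proportional to $\xi\,(1,q)+(1,-q)$, where $\xi=e^{2bq}Y_b$. By Taylor's formula,
$$\xi=\xi_1t+\xi_0+O(b/T),\qquad|\xi_1|\approx1,\quad|\xi_0|\lesssim1,\tag{23}$$
with $\xi_0,\xi_1$ independent of $t$.

### Step 3. The Green function

By Step 1, (21) and Gronwall's inequality, the transfer matrix of (22) from $b$ to $r\ge b$ is $O(e^{C(r-b)/T})$, and so is its inverse. On $[b,4T]$ it differs from its value at $t=0$ by $O(1/T)$.

Let $u_+^t$ be the solution which is square integrable at $+\infty$ and has Cauchy data of norm one at $b$. Write $u_+=u_+^0$. The Wronskian of $u_+^t$ and $u_+$ at $b$ is $O(T^{-1})\int_b^\infty w_b^2|u_+^tu_+|=O(1/T)$. After multiplying $u^t_+$ by a unimodular constant, we thus have $u_+^t=u_+ +O(1/T)$ in $C^1[b,4T]$.

On $[b,4T]$ we have $|u_+|+|u_+'|\approx1$. The potential is bounded there, so $\int|u_+|^2\gtrsim1$ over every unit subinterval. It follows that
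$$\operatorname{Im}(\overline{u_+}u_+')(r)=\frac1T\int_r^\infty|u_+|^2\gtrsim1,\qquad\text{and hence}\qquad|u_+(r)|\approx1\quad(b\le r\le3T).\tag{24}$$

Let $y_1,y_2$ solve (22) at $t=0$, with Cauchy data $(1,q_1)$ and $(1,-q_1)$ at $b$. Put $\mathcal W_i=u_+y_i'-u_+'y_i$. These constants are bounded. Since $q_1$ is real, (24) at $r=b$ gives $|\mathcal W_1|\gtrsim1$. Hence
$$t_0=-(\xi_0+\mathcal W_2/\mathcal W_1)/\xi_1$$
is bounded.

Take $t\in[C_1,C_1+1]$, where the constant $C_1$ is much larger than $n(1+|t_0|)$. For $T\le r'\le2T\le r\le3T$, the Green function of (22) is, by (23),
$$\mathcal G_t(r,r')=u_+(r)\frac{\xi y_1(r')+y_2(r')}{\xi\mathcal W_1+\mathcal W_2}+o(1)=\frac{u_+(r)y_1(r')}{\mathcal W_1}+\frac{2q_1u_+(r)u_+(r')}{\xi_1\mathcal W_1^2\,(t-t_0)}+o(1),$$
uniformly as $b\to\infty$. Here we used $y_2\mathcal W_1-y_1\mathcal W_2=2q_1u_+$.

Fix a nonzero $\phi_0\ge0$ in $C_c^\infty(C_1,C_1+1)$, and let $\phi=\phi_0^{(d)}$. Then $\int\phi=0$. Also
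$$\int\frac{\phi(t)}{t-t_0}\,dt=d!\int\frac{\phi_0(t)}{(t-t_0)^{d+1}}\,dt$$
has modulus $\gtrsim1$, by the choice of $C_1$. With (24), we conclude that
$$\Big|\int\mathcal G_t(r,r')\phi(t)\,dt\Big|\gtrsim1\qquad(T\le r'\le2T\le r\le3T).\tag{25}$$

### Step 4. Adding the angular scales

Let $j(|\theta|)$ be the mean of $e^{-i\omega\cdot\theta}$ over $\omega\in\mathbb S^{d-1}$, and put
$$\Theta(\theta)=\int j\big((1+t/T)|\theta|\big)\phi(t)\,dt .$$
For $x\ge1$, we have $j(x)=\sum_\pm e^{\pm ix}j_\pm(x)$, where the $j_\pm$ are symbols of order $-(d-1)/2$. If $|\theta|\le T$, move the $d$ derivatives from $\phi_0$ to $j$. If $|\theta|\ge T$, integrate the exponentials by parts once. This gives
$$|\Theta(\theta)|\lesssim T^{-(d-1)/2}\min(|\theta|/T,\;T/|\theta|).$$
For the lacunary sequence $\rho_k=Q^{-k}\lambda_b(E)^{1/2}$, it follows that
$$\sum_k|\Theta(\rho_k\theta)|\lesssim T^{-(d-1)/2}.\tag{26}$$

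Let $f=f_1(r)f_2(\theta)$. Here $f_2$ is a fixed Schwartz function with $\widehat f_2=1$ on the unit ball, and $f_1\ge0$ is a smooth approximate identity at $0$. Thus $\|f\|_1\lesssim1$. Put
$$K_E=T^{-1}(P_b-E-i/T)^{-1}f.$$
We claim that
$$\|K_E\|_1\gtrsim T^{n/2}/b.\tag{27}$$

We may assume $K_E\in L^1$. By (21), at angular frequency $|\eta|=\rho_k(1+t/T)$ the Green function of $P_b$ at $(r,0)$ equals $\mathcal G_t(r+kL,kL)$. Take $f_1$ sufficiently concentrated, depending only on $b$. Then (25) gives
$$\Big|\int K_E(r,\theta)\Theta(\rho_k\theta)\,d\theta\Big|\gtrsim\frac1T\qquad\text{if }T\le kL\le2T\le r+kL\le3T .$$
Integrate in $r$ and sum over the $\approx T/b$ values of $k$ with $T\le kL\le2T$. By (26), $T/b\lesssim T^{-(d-1)/2}\|K_E\|_1$, which is (27).

Choose $J\approx T/b$ energies $E_l$, spaced by $1/T$, in $|E-E_0|\le c/b$. For independent random signs, Khintchine's inequality and Cauchy–Schwarz give
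$$\mathbb E\Big\|\sum_l\pm K_{E_l}\Big\|_1\gtrsim J^{-1/2}\sum_l\|K_{E_l}\|_1 .$$
So for some choice of signs, the function $F_b(x)=\sum_l\pm T^{-1}(x-E_l-i/T)^{-1}$ satisfies
$$\|F_b(P_b)\|_{1\to1}\gtrsim T^{(n+1)/2}(\log T)^{-3/2}.\tag{28}$$

### Step 5. One manifold and one multiplier

Let $M=\mathbb R^2\times\mathbb T^{n-2}$. Give its end $(0,\infty)\times\mathbb T^d$ the metric $dr^2+w^{-2}d\theta^2$, with $w=e^{-2\varphi/d}$ constructed as follows.

Enumerate the pairs $(b,m)$ of large integers. For each pair, let $\varphi'$ contain a translate of a piece of $\varphi_b'$ covering $[-m,m]$, cut inside intervals where $\varphi_b'=1$. Join these pieces by intervals on which $\varphi'=1$. Take the joining intervals so long that $w\le1$ everywhere, and that on the piece $(b,m)$ the torus is large enough to contain an isometric copy of the ball of radius $m$ about the origin of the $b$-th model. The isometry translates $r$ and dilates $\theta$. It intertwines $P_b$ with $P$ and multiplies the measure by a constant.

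The functions $\varphi_b'$ are bounded with all derivatives, uniformly in $b$. So $M$, with any smooth extension of the metric, is almost asymptotic.

For $F\in C_0(\mathbb R)$ we have
$$\|F(P_b)\|_{1\to1}\le\|F(P)\|_{1\to1}.\tag{29}$$
To see this, fix two compactly supported test functions on the model and copy them to the piece $(b,m)$. If $F(\lambda^2)$ has compactly supported Fourier transform and $m$ is large, finite propagation speed shows that the two pairings agree, after dividing by the constant in the measure. By uniform approximation and the spectral theorem, for general $F$ the normalized pairings converge as $m\to\infty$. This proves (29).

Fix $\zeta\in C_c^\infty(\mathbb R)$ equal to $1$ near $E_0$. The functions $(1-\zeta)F_b$ are uniformly symbols of order $-1$. By Theorem 1(c), the corresponding operators are uniformly bounded on $L^1$. So (28) and (29) give
$$\|(\zeta F_b)(P)\|_{1\to1}\gtrsim T^{(n+1)/2}(\log T)^{-3/2},\qquad\text{whereas}\qquad\|\zeta F_b\|_{C^s}\lesssim T^s\log T.\tag{30}$$

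Let $\mathcal F$ be the Fréchet space of functions in $\bigcap_{s<(n+1)/2}C^s$ supported in $\operatorname{supp}\zeta$. Suppose $F(P)$ were bounded on $L^1$ for every $F\in\mathcal F$. The map $F\mapsto F(P)$ has closed graph, by the spectral theorem. Hence $\|F(P)\|_{1\to1}\lesssim\|F\|_{C^s}$ on $\mathcal F$ for some $s<(n+1)/2$. This contradicts (30) as $b\to\infty$, and Theorem 2 follows. ∎

## References

1. J.-M. Bouclet, *Semi-classical functional calculus on manifolds with ends and weighted $L^p$ estimates*, Ann. Inst. Fourier 61 (2011). Numbering follows arXiv:0711.3583.
2. J.-M. Bouclet, *Littlewood–Paley decompositions on manifolds with ends*, arXiv:0711.3585.
3. A. Benedek, A. P. Calderón, R. Panzone, *Convolution operators on Banach space valued functions*, Proc. Nat. Acad. Sci. USA 48 (1962).
4. J. Cheeger, M. Gromov, M. Taylor, *Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds*, J. Differential Geom. 17 (1982).
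5. P. Chen, J. Li, L. Yan, *Poisson area and non-tangential maximal functions on manifolds with ends and applications*, arXiv:2611.04177.
6. P. Chen, A. Sikora, L. Yan, *Spectral multipliers via resolvent type estimates on non-homogeneous metric measure spaces*, arXiv:1609.01871.
7. X. Chen, A. Hassell, *Resolvent and spectral measure on non-trapping asymptotically hyperbolic manifolds II*, arXiv:1412.4427.
8. R. Coifman, Y. Meyer, *Au delà des opérateurs pseudo-différentiels*, Astérisque 57 (1978).
9. M. Cowling, S. Giulini, A. Hulanicki, G. Mauceri, *Spectral multipliers for a distinguished Laplacian on certain groups of exponential growth*, Studia Math. 111 (1994).
10. E. B. Davies, *The functional calculus*, J. London Math. Soc. 52 (1995).
11. X. T. Duong, E. M. Ouhabaz, A. Sikora, *Plancherel-type estimates and sharp spectral multipliers*, J. Funct. Anal. 196 (2002).
12. C. Guillarmou, A. Hassell, A. Sikora, *Restriction and spectral multiplier theorems on asymptotically conic manifolds*, arXiv:1012.3780.
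13. W. Hebisch, T. Steger, *Multipliers and singular integrals on exponential growth groups*, Math. Z. 245 (2003).
14. C. Kenig, R. Stanton, P. Tomas, *Divergence of eigenfunction expansions*, J. Funct. Anal. 46 (1982).
15. A. Martini, A. Ottazzi, M. Vallarino, *Spectral multipliers for sub-Laplacians on solvable extensions of stratified groups*, arXiv:1504.03862.
16. A. Martini, P. Plewa, *A sharp multiplier theorem for solvable extensions of Heisenberg and related groups*, arXiv:2305.03467.
17. G. Mauceri, S. Meda, M. Vallarino, *Estimates for functions of the Laplacian on manifolds with bounded geometry*, arXiv:0811.0104.
18. M. Taylor, *$L^p$-estimates on functions of the Laplace operator*, Duke Math. J. 58 (1989).
19. Y. Wang, L. Yan, *The weak-type $(1,1)$ estimates for wave equation on $ax+b$ groups*, arXiv:2609.27730.
20. F. Wegner, *Bounds on the density of states in disordered systems*, Z. Phys. B 44 (1981).
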